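# Periodic points and the chromatic number of a continuous map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every fixed-point free self-map of a finite-dimensional σ-compact regular space is colorable, answering a question of Buzyakova and Chigogidze. We then show that the number of colors is controlled by the periodic points rather than by the dimension of the space: $m\ge4$ colors suffice whenever $\dim \mathrm{Fix}(f^q)<(m-3)\lfloor (q+1)/3\rfloor$ for all $q$. In particular, a map without periodic points needs at most four colors, in every dimension. The inequality is sharp for every $m$ and every prime $q\ge 11$. In proving this we obtain the exact Lusternik–Schnirelmann covering theorem for free actions of each prime order $p\ge5$, and we solve Steinlein's problem on the genus of an $m$-colorable $\mathbb Z/p$-space.

## 1. Introduction

Spaces are Hausdorff, maps are continuous, $\dim$ is covering dimension, and $\dim\emptyset=-1$. A *color* of a map $f$ is a closed subset $F$ of its domain with $F\cap f(F)=\emptyset$. The *chromatic number* $\chi(f)$ is the least number of colors that cover the domain, and $f$ is *colorable* if $\chi(f)<\infty$. A self-map of a normal space is colorable exactly when its Čech–Stone extension $\beta f$ has no fixed point. The two basic problems are to decide which fixed-point free maps are colorable, and how many colors they need.

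### Previous results

**Colorability.** Fixed-point free maps were known to be colorable in the following cases:

- homeomorphisms of finite-dimensional paracompact spaces (van Douwen [vD]);
- self-maps of zero-dimensional σ-compact spaces (Krawczyk and Steprāns [KS]);
- self-maps of finite-dimensional locally compact paracompact spaces (Buzyakova and Chigogidze [BC]).

Mazur found a non-colorable fixed-point free self-map of the irrationals (see [KS], [BC]). Question 4.6 of [BC] asks whether finite dimension and σ-compactness suffice.

**The number of colors.** A colorable self-map of an $n$-dimensional normal space needs at most $n+3$ colors (Aarts–Fokkink–Vermeer, van Mill, Pol; see [AFV1], [vM]). For aperiodic homeomorphisms of finite-dimensional compact metric spaces, the bound $4$ can be deduced from Gutman's marker theorem [G, Theorem 6.1] and a lemma of Lindenstrauss [L, Lemma 3.3].

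**Periodic maps.** Let $T$ be a fixed-point free map of $S^n$ of prime period $p$. For $p=2$, the Lusternik–Schnirelmann–Borsuk theorem gives $\chi(T)=n+2$. For $p=3$ the value is $n+3$ (see [S1], [AFV2]).

For general $p$, Steinlein [S1] raised the problem of finding the largest Schwarz genus $r_{m,p}$ of a normal free $\mathbb Z/p$-space whose generator is $m$-colorable. He proved $r_{m,p}\le (m-3)(p-1)/2+2$ for odd $p$, with sharper results for small primes. In [S2] he showed that $4s$ colors suffice on $S^{(s-1)(p-1)-1}$, answering a question of Lusternik negatively (see also [B]). These results place $\chi(T)$ between roughly $2n/p$ and $4n/p$. More recently, a linear bound in $p$ for the genus of $\mathrm{Fix}(f^p)$ was the key to the construction of an aperiodic system without the marker property [TTY].

### New results

A space is *Menger* if from any sequence of open covers one can select finite subfamilies that together cover the space. Every σ-compact space is Menger, and every Menger space is Lindelöf.

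**Theorem A.** *Let $X$ be a regular Menger space with $\dim X\le n<\infty$.*

1. *If $C\subset X$ is closed and $g\colon C\to X$ is fixed-point free, then $\beta g\colon\beta C\to\beta X$ is fixed-point free and $\chi(g)\le n+3$.*
2. *For every $f\colon X\to X$ we have $\mathrm{Fix}(\beta f)=\mathrm{cl}_{\beta X}\mathrm{Fix}(f)$.*

*Moreover, a finite-dimensional analytic metrizable space is σ-compact if and only if every fixed-point free self-map of each of its closed subspaces is colorable.*

Let
$$\kappa(q)=\left\lfloor \frac{q+1}{3}\right\rfloor$$
be the integer nearest to $q/3$. Our main theorem is the following.

**Theorem B.** *Let $X$ be a finite-dimensional space that is either regular and Menger, or locally compact and paracompact. Let $f\colon X\to X$ be any map and let $m\ge4$. If*
$$\dim \mathrm{Fix}(f^q)<(m-3)\,\kappa(q)\qquad\text{for all }q\ge1,\tag{1}$$
*then $\chi(f)\le m$.*

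For $q=1$, condition (1) says that $f$ has no fixed point. The dimension of $X$ does not appear in (1). The theorem is new even for homeomorphisms of compact manifolds.

**Corollary.** *Let $X$ be as in Theorem B with $\dim X\le n$, for example $X=\mathbb R^n$. If $k\ge1$ and $f$ has no periodic point of period less than $3k-1$, then $\chi(f)\le4+\lfloor n/k\rfloor$. In particular, four colors suffice if $f$ has no periodic point of period at most $3n+1$.*

**Theorem C.** *Let $p\ge5$ be prime and $n\ge2$. Let $X$ be a compact $n$-dimensional space whose reduced Čech cohomology with $\mathbb F_p$ coefficients vanishes in degrees below $n$, for example $S^n$. If $T\colon X\to X$ is fixed-point free and $T^p=\mathrm{id}$, then*
$$\chi(T)=\begin{cases}4+2\lfloor n/4\rfloor,& p=5,7,\\[2pt] 4+\lfloor n/\kappa(p)\rfloor,& p\ge11.\end{cases}$$

**Theorem D.** *For all primes $p\ge5$ and all $m\ge3$,*
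$$r_{m,p}=(m-3)\,\kappa(p)+2.$$

Let $E_n$ be the join of $n+1$ copies of $\mathbb Z/p$. It is an $n$-dimensional, $(n-1)$-connected free $\mathbb Z/p$-complex. For $p\ge11$ and $n=(m-3)\kappa(p)$, its generator satisfies (1) except for equality at $q=p$, and by Theorem C it is not $m$-colorable. So (1) cannot be relaxed at any prime $q\ge 11$, for any $m\ge4$. Likewise, the period $3n+1$ in the Corollary is optimal whenever it is a prime at least $13$. Remark 5.2 shows that four colors cannot be replaced by three.

We do not claim that (1) is optimal at composite or small $q$. For $k=1$ the classical bound $n+3$ is better than the Corollary by one.

**Sources of the methods.** The sums of products in §§2–3 are versions of Lindenstrauss's stopping-time function [L]. The use of the Menger property parallels an observation of Di Prisco and Todorčević on Borel colorings of the shift on non-dominating sets (see [TV]). The lower bounds use the graph coloring complex $\mathrm{Hom}(C_p,K_m)$. Kozlov [K2] computed its cohomology groups, and Schultz [Sch] related it to loop spaces. We need its cup products, which we compute in §4.

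## 2. Proof of Theorem A

The space $X$ is normal, so $\dim\beta X\le n$ and $\beta C=\mathrm{cl}_{\beta X}C$. Call a closed set $F\subset C$ *tame* if $\beta g$ has no fixed point in $\mathrm{cl}_{\beta X}F$. Call it a *strong color* if $F\cap\mathrm{cl}_X\,g(F)=\emptyset$.

Closed subsets and finite unions of tame sets are tame. Strong colors are tame by normality. Conversely, a fixed-point free map from a closed subset of a compact space of dimension at most $n$ into that space is $(n+3)$-colorable [BC, Proposition 3.1]. Applying this in $\beta X$ shows that every tame set is a union of $n+3$ strong colors. So for part 1 it suffices to prove that $C$ is tame.

**A height function.** Every point of $X$ has a closed neighborhood whose intersection with $C$ is a strong color. Since $X$ is Lindelöf, there are functions $\xi_i\colon X\to[0,2^{-i}]$, $i\ge1$, such that the sets $U_i=\{\xi_i>0\}$ cover $X$ and each $C\cap\mathrm{cl}_XU_i$ is tame. Put $h_0=1/\sum_i\xi_i$. Each set $\{h_0\le t\}$ is covered by finitely many $U_i$, so its intersection with $C$ is tame.

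By Tietze's theorem, choose recursively $h_{i+1}\colon X\to[0,\infty)$ extending $h_i\circ g$. Apply the Menger property to the covers $\{\{h_i<t\}:t>0\}$, $i\ge1$. This gives numbers $t_i$ with $X=\bigcup_{i\ge1}\{h_i<t_i\}$. We may enlarge them so that $0<t_1<t_2<\cdots\to\infty$.

Let $\rho$ be a homeomorphism of $[0,\infty)$ with $\rho(t_i)=i$. Put $H_i=\rho\circ h_i$ and $\delta_i=H_{i+1}-H_i$. Then
$$X=\bigcup_{s\ge1}\{H_s<s\},\qquad \delta_{i+1}=\delta_i\circ g\ \text{ on }C .$$

**Points where the height changes by at least 2.** Choose $\eta\colon\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define
$$L^\pm=\sum_{r\ge0}\ \prod_{i=0}^r\eta(\pm\delta_i).$$
At a point where $H_s<s$, some $\delta_i$ with $i<s$ is less than $1$. At a point where $H_0<s$, some $\delta_i$ with $i<s$ is greater than $-1$. Hence both sums are locally finite, and $L^\pm$ are continuous on $X$.

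On $C^\pm=\{x\in C:\pm\delta_0(x)\ge2\}$ we have $L^\pm=1+L^\pm\circ g$. Thus the circle-valued map $w=\exp(\pi\sqrt{-1}\,L^\pm)$ satisfies $w\circ g=-w$ on $C^\pm$. This identity passes to the closure in $\beta X$, so $C^+$ and $C^-$ are tame.

**The remaining points.** For each integer $l\ge0$, the set
$$C_l=\{x\in C:\ |\delta_0(x)|\le2,\ l\le H_0(x)\le l+1\}$$
is tame. Write it as a union of strong colors $F_{l,1},\dots,F_{l,n+3}$. On $\mathrm{cl}_X\,g(C_l)$ we have $l-2\le H_0\le l+3$. So the families $(C_l)$ and $(\mathrm{cl}_X\,g(C_l))$ are locally finite, and $C_{l'}$ misses $\mathrm{cl}_X\,g(C_l)$ when $|l-l'|\ge4$. Therefore each of the finitely many sets $\bigcup_{l\equiv c\ (\mathrm{mod}\ 4)}F_{l,a}$ is a strong color. Together with $C^\pm$ they cover $C$. This proves part 1.

For part 2, suppose that $z\in\beta X$ is not in the closure of $\mathrm{Fix}(f)$. Take a closed neighborhood $W$ of $z$ missing $\mathrm{Fix}(f)$. Then $z$ is in the closure of $C=W\cap X$, and part 1 for $f|_C$ gives $\beta f(z)\ne z$. The other inclusion is clear.

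Finally, an analytic metrizable space that is not σ-compact contains a closed copy of the irrationals, by Hurewicz's theorem [Ke, 21.18]. Mazur's map on that copy is fixed-point free and not colorable. The converse follows from part 1. ∎

## 3. Proof of Theorem B

Put $d=m-3$. We first find $d$ colors whose union meets every orbit. Three more colors will cover the rest.

### 3.1. Reduction to a homeomorphism of a compact space

We have $\mathrm{Fix}((\beta f)^q)=\mathrm{cl}_{\beta X}\mathrm{Fix}(f^q)$. This is Theorem A in the Menger case and [BC, Proposition 4.3] in the locally compact paracompact case. The closure is $\beta\,\mathrm{Fix}(f^q)$, which has the same dimension as $\mathrm{Fix}(f^q)$. So $\beta f$ satisfies (1), and we may assume that $X$ is compact.

Let
$$K=\{(x_i)_{i\in\mathbb Z}\in X^{\mathbb Z}:\ x_{i+1}=f(x_i)\},$$
and let $T$ be the shift homeomorphism. As $K$ is an inverse limit of copies of $X$, we have $\dim K\le\dim X$. Also $\mathrm{Fix}(T^q)\cong\mathrm{Fix}(f^q)$.

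Suppose that $K$ is covered by colors $F_1,\dots,F_m$ of $T$. The projection $\pi_j(x)=x_{-j}$ has image $X_\infty=\bigcap_if^i(X)$ and satisfies $\pi_jT=f\pi_j$. For large $j$, compactness gives $\pi_j(F_a)\cap\pi_j(TF_a)=\emptyset$ for all $a$. So the sets $\pi_j(F_a)$ are colors of $f$ covering $X_\infty$.

Enlarge them to open sets $W_a\subset X$ with $W_a\cap f(W_a)=\emptyset$. For some $i$ we have $f^i(X)\subset\bigcup_aW_a$. A closed shrinking of the cover $(f^{-i}W_a)_a$ is then an $m$-coloring of $f$.

It remains to color $T$. Fix $n$ with $\dim K\le n$.

### 3.2. Meeting every orbit

Let $\mathcal I$ be the set of maps $\varphi=(\varphi_1,\dots,\varphi_d)\colon K\to[0,\infty)^d$ such that $\varphi_a\cdot(\varphi_a\circ T)=0$ for all $a$. Write $|\varphi|=\max_a|\varphi_a|$, and give $\mathcal I$ the corresponding uniform metric. For any $\psi\colon K\to[0,\infty)^d$ put
$$(R\psi)_a=\bigl(\psi_a-\max(\psi_a\circ T,\ \psi_a\circ T^{-1})\bigr)^+ .$$
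Then $R\psi\in\mathcal I$, the operator $R$ is $2$-Lipschitz, and
$$(R\psi)_a(x)=\psi_a(x)\quad\text{whenever}\quad\psi_a(x)\psi_a(Tx)=\psi_a(x)\psi_a(T^{-1}x)=0.\tag{2}$$
In particular, $R$ is the identity on $\mathcal I$.

For compact $A\subset K$, let $\mathcal H(A)$ consist of those $\varphi\in\mathcal I$ that do not vanish identically on the orbit of any point of $A$. By compactness, $\mathcal H(A)$ is open in $\mathcal I$.

**Lemma 3.1.** *The set $\mathcal H(A)$ is dense in $\mathcal I$ in each of the following cases:*

*(i) $A\subset\mathrm{Fix}(T^q)$ with $q\ge2$, and $A,TA,\dots,T^{q-1}A$ are pairwise disjoint;*

*(ii) $A,TA,\dots,T^{3n+4}A$ are pairwise disjoint.*

*Proof.* We use the standard extension theorem: if $A$ is compact and $\dim A\le j$, then every map from a closed subset of $A$ to a nonempty $(j-1)$-connected finite polyhedron extends over $A$. Fix $\varphi\in\mathcal I$ and $\varepsilon>0$.

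(i) Let $J$ be the space of nonnegative arrays $(s_{a,i})$, indexed by $1\le a\le d$ and $i\in\mathbb Z/q$, that have sum $1$ and satisfy $s_{a,i}s_{a,i+1}=0$. It is the join of $d$ copies of the complex of independent sets of the $q$-cycle.

By Kozlov [K1, Proposition 5.2], the latter complex is homotopy equivalent to $S^{\kappa(q)-1}$ if $3\nmid q$, and to a wedge of two such spheres if $3\mid q$. Hence $J$ is $(d\kappa(q)-2)$-connected. By (1), $\dim A\le d\kappa(q)-1$.

For $x\in A$ put $\Phi(x)=(\varphi_a(T^ix))_{a,i}$. Extend $\Phi/\|\Phi\|_1$ from the set $\{\|\Phi\|_1\ge\varepsilon\}$ to a map $\sigma\colon A\to J$. Define
$$\psi_a(T^ix)=\max(\|\Phi(x)\|_1,\varepsilon)\,\sigma_{a,i}(x)\qquad(x\in A).$$
This is within $\varepsilon$ of $\varphi$ on $\bigcup_iT^iA$. By Tietze's theorem it extends to a nonnegative $\psi$ on $K$ within $\varepsilon$ of $\varphi$. By (2), $R\psi=\psi$ on $\bigcup_iT^iA$. So $R\psi$ belongs to $\mathcal H(A)$ and is within $2\varepsilon$ of $\varphi$.

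(ii) For $0\le l\le n$ and $x\in A$ put
$$w_l(x)=\max\bigl(\varphi_1(T^{3l+1}x),\ \varphi_1(T^{3l+3}x)\bigr).$$
Choose $s=(s_0,\dots,s_n)\colon A\to[-1,1]^{n+1}$ with $s_l=-1$ on $\{w_l\le\varepsilon\}$ and $s_l=1$ on $\{w_l\ge2\varepsilon\}$. Since $\dim A\le n$, we can change $s$ off the preimage of the boundary of the cube so that all its values lie in that boundary. Write $s_l^\pm=\max(\pm s_l,0)$. For $x\in A$ set
$$\psi_1(T^ix)=\begin{cases}s_l^+(x)\,\varphi_1(T^ix),& i=3l+1\text{ or }3l+3,\\ \varphi_1(T^ix)+\varepsilon s_l^-(x),& i=3l+2,\\ \varphi_1(T^ix),& i=0\text{ or }3n+4.\end{cases}$$
The values at consecutive indices have product zero, and $\psi_1$ is within $2\varepsilon$ of $\varphi_1$.

For each $x\in A$, some $s_l(x)$ is nonzero. If it is negative, then $\psi_1(T^{3l+2}x)>0$. If it is positive, then $w_l(x)>\varepsilon$, so $\psi_1$ is positive at $T^{3l+1}x$ or at $T^{3l+3}x$.

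Extend $\psi_1$ to a nonnegative function on $K$ within $2\varepsilon$ of $\varphi_1$, and let $\psi_a=\varphi_a$ for $a>1$. By (2), $R\psi$ belongs to $\mathcal H(A)$. It is within $4\varepsilon$ of $\varphi$. ∎

**Lemma 3.2.** $\mathcal H(K)\neq\emptyset$.

*Proof.* Let $P_q=\bigcup_{j\le q}\mathrm{Fix}(T^j)$. We show by induction that $\mathcal H(P_q)\ne\emptyset$. This holds for $P_1=\emptyset$.

An element of $\mathcal H(P_{q-1})$ belongs to $\mathcal H(\overline O)$ for some open $O\supset P_{q-1}$. The compact set $\mathrm{Fix}(T^q)\setminus O$ consists of points of least period $q$. It is therefore covered by finitely many sets $A_j$ of type (i). The nonempty open set $\mathcal H(\overline O)$ meets the dense open set $\bigcap_j\mathcal H(A_j)$, so $\mathcal H(P_q)\ne\emptyset$.

Now choose an open $O\supset P_{3n+4}$ with $\mathcal H(\overline O)\ne\emptyset$. The set $K\setminus O$ is covered by finitely many sets of type (ii), and the same argument finishes the proof. ∎

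### 3.3. The last three colors

Take $\varphi\in\mathcal H(K)$. By compactness there are $\varepsilon>0$ and $M$ such that every orbit segment of length $M$ contains a point with $|\varphi|\ge2\varepsilon$. The $d$ sets $\{\varphi_a\ge\varepsilon\}$ are colors. It remains to cover $B=\{|\varphi|\le\varepsilon\}$.

Choose $\eta\colon K\to[0,1]$ equal to $1$ on $B$ and to $0$ on $\{|\varphi|\ge2\varepsilon\}$. The sum
$$L=\sum_{r\ge0}\ \prod_{i=0}^r\eta\circ T^i$$
has finitely many nonzero terms, and $L=1+L\circ T$ on $B$. Divide $\mathbb R/2\mathbb Z$ into three closed arcs of length $2/3$. Each is disjoint from its translate by $1$. So their preimages in $B$ under $L \bmod 2$ are colors, and $\chi(T)\le d+3=m$. ∎

## 4. The space of colorings of a cycle

From now on $p\ge5$ is prime, $G=\mathbb Z/p$ and $k=\kappa(p)$. Thus $p=3k\pm1$ and $k$ is even. For $m\ge3$ put
$$d=m-3,\qquad N=kd .$$
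Coefficients are in $\mathbb F_p$ unless stated otherwise. The *genus* $\mathrm{gen}(X)$ of a normal free $G$-space $X$ is the least $n+1$ for which there is an equivariant map $X\to E_n$. We use the standard fact that a compact free $G$-space of dimension $n$ has genus at most $n+1$.

Let $\Delta$ be the simplex of probability vectors on $[m]=\{1,\dots,m\}$, with vertices $e_a$ and barycenter $b$. Write $\mu\perp\nu$ if $\mu$ and $\nu$ have disjoint supports. Put
$$Y_m=\{(\mu_i)_{i\in G}\in\Delta^G:\ \mu_i\perp\mu_{i+1}\text{ for all }i\}.$$
This is the finite polyhedral complex $\mathrm{Hom}(C_p,K_m)$. The shift $T$ generates a free $G$-action on it.

**The generator of a normal free $G$-space $X$ is $m$-colorable if and only if $X$ maps equivariantly to $Y_m$.** Indeed, the sets $\{\mu_0(a)\ge1/m\}$ color $Y_m$. Conversely, enlarge a coloring of $X$ to an open cover by sets disjoint from their images. Take a subordinate partition of unity $\lambda\colon X\to\Delta$, and send $x$ to $(\lambda(T^ix))_i$. In particular,
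$$r_{m,p}=\mathrm{gen}(Y_m).$$

Let $\Sigma_m=\{(\mu,\nu)\in\Delta^2:\mu\perp\nu\}$ and $V=\{v\in\mathbb R^m:\sum_a v_a=0\}$. The map $(\mu,\nu)\mapsto\mu-\nu$ identifies $\Sigma_m$ with an $\ell^1$-sphere in $V$, so $\Sigma_m\cong S^{d+1}$. Define
$$\pi\colon Y_m\to\Sigma_m,\qquad\pi(\mu)=(\mu_0,\mu_1).$$

### 4.1. Maps to spheres

**Lemma 4.1.** *There are equivariant maps $Y_3\to S^1$ and $Y_{m+1}\to S^{k-1}*Y_m$, where the spheres carry free linear $G$-actions. Consequently $Y_m$ maps equivariantly to a free linear $G$-sphere $S^{N+1}$, and*
$$\mathrm{gen}(Y_m)\le N+2,\qquad \mathrm{gen}(Y_{m+1})\le \mathrm{gen}(Y_m)+k.$$

*Proof.* For $m=3$, regard $\pi$ as a map $\theta\colon Y_3\to\mathbb R/\mathbb Z$. The difference $\theta\circ T-\theta$ never vanishes, so it lifts to $c\colon Y_3\to(0,1)$. The function $w=\sum_{i=0}^{p-1}c\circ T^i$ is invariant and locally constant, with values in $\{1,\dots,p-1\}$. The map
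$$\theta'=\theta-\frac1p\sum_{i=0}^{p-1}i\,(c\circ T^i)$$
satisfies $\theta'\circ T=\theta'+w/p$. Multiplying it by an integer inverse of $w$ modulo $p$ gives an equivariant map to the circle with rotation by $1/p$.

For the second map we prove the following claim. *If $\varphi\colon G\to[0,\infty)$ is nonzero and $\varphi(i)\varphi(i+1)=0$ for all $i$, then some Fourier coefficient $\hat\varphi(j)$ with $p/3<j<p/2$ is nonzero.*

Otherwise $\varphi$ is the restriction of a nonzero real trigonometric polynomial on $\mathbb R/p\mathbb Z$ of degree less than $p/3$. Such a polynomial has fewer than $2p/3$ zeros, counted with multiplicity. The support of $\varphi$ cuts this circle into arcs of integer lengths $h\ge2$. Inside an arc of length $h$ the polynomial has at least $h-1$ zeros. It is positive at both ends, so the number of zeros with multiplicity is even. That number is therefore at least $\max(2,h-1)\ge2h/3$. Summing over the arcs gives a contradiction.

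There are exactly $k/2$ integers $j$ between $p/3$ and $p/2$. So the normalized vector of these coefficients lies in $S^{k-1}\subset\mathbb C^{k/2}$, and it is equivariant for a free linear action.

For $\mu\in Y_{m+1}$ put $\varphi(i)=\mu_i(m+1)$ and $t=\max\varphi$. If $t>0$, we obtain a point of $S^{k-1}$. If $t<1$, deleting the last color and renormalizing each $\mu_i$ gives a point of $Y_m$. Using $t$ as the join coordinate defines the required map. ∎

### 4.2. Colorings of a path

In the rest of §4 assume $m\ge4$. For nonempty $A,B\subset[m]$, let $F_l(A,B)$ be the set of $(\mu_1,\dots,\mu_l)\in\Delta^l$ such that consecutive terms of the list
$$A,\ \mathrm{supp}\,\mu_1,\ \dots,\ \mathrm{supp}\,\mu_l,\ B$$
are disjoint. Its cells are indexed by the sequences of supports $(S_1,\dots,S_l)$ and have dimension $\sum_i(|S_i|-1)$. If $A$ and $B$ are disjoint, $F_0(A,B)$ is a point.

**Lemma 4.2.** *Let $l\ge1$, and let $P,\{a\},R$ partition $[m]$ into nonempty sets. Then*
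$$H_*\bigl(F_l(P,B),\,F_l(P\cup\{a\},B)\bigr)=0$$
*except possibly in these cases:*

- *$l\equiv0\pmod 3$ and $a\in B$;*
- *$l\equiv1\pmod 3$ and $R\subset B$;*
- *$l\equiv2\pmod 3$ and $P\subset B$.*

*In the first case the homology has dimension at most one and lies in degree $ld/3$.*

*Proof.* Let $(P,Q,R)$ be any ordered partition of $[m]$ into nonempty sets. Let $\mathcal C_l(P,Q,R)$ be the quotient of the cellular chain complex of $F_l(P,B)$ whose basis is the cells with $S_1\supset Q$. The lemma concerns the case $Q=\{a\}$.

Let $l\ge2$ and fix a tail $(S_2,\dots,S_l)$ with $S_2\cap Q=\emptyset$. The possible first sets are $S_1=Q\cup S$, where $S$ is any subset of $R\setminus S_2$.

The cells with $R\not\subset S_2$ span a subcomplex of $\mathcal C_l(P,Q,R)$. Filter it by the dimension of the tail. The graded pieces are direct sums of shifted augmented chain complexes of nonempty simplices, so this subcomplex is acyclic.

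The quotient has as basis the cells with $S_1=Q$ and $S_2\supset R$. Up to sign, it is $\mathcal C_{l-1}(Q,R,P)$ with degrees raised by $|Q|-1$.

For $l=1$, the same description holds with $B$ in place of $S_2$. Thus $\mathcal C_1(P,Q,R)$ is acyclic unless $R\subset B$. If $R\subset B$, it has at most one cell, of dimension $|Q|-1$.

Rotating the partition $l-1$ times gives the three cases. Each three consecutive steps contribute $(|P|-1)+(|Q|-1)+(|R|-1)=d$ to the degree. ∎

**Lemma 4.3.** *Let $F=F_{p-2}(\{2\},\{1\})$. As a ring,*
$$H^*(F)\cong\begin{cases}\mathbb F_p[z]/(z^k),\quad |z|=d,& d\text{ even},\\ \Lambda[x]\otimes\mathbb F_p[z]/(z^{k/2}),\quad |x|=d,\ |z|=2d,& d\text{ odd}.\end{cases}$$

*Proof.* Write $F_l=F_l(\{2\},\{1\})$. Its subcomplex $F_l([m]\setminus\{3\},\{1\})$ has $\mu_1=e_3$ and is isomorphic to $F_{l-1}$.

Pass from $\{2\}$ to $[m]\setminus\{3\}$ by adding one element at a time, and apply Lemma 4.2 with $B=\{1\}$. At each step $2\in P$ and $3\in R$. So relative homology can occur only when $3\mid l$ and $a=1$. Since $\lfloor(p-2)/3\rfloor=k-1$, induction on $l$ gives
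$$\dim H_{td}(F)\le1\quad(0\le t<k),\qquad H_i(F)=0\text{ in all other degrees}.\tag{3}$$

Next we map $F$ to a loop space. If $\mu\perp\nu$, the segment from $\mu-b$ to $-(\nu-b)$ avoids $0$, because $(1-s)\mu-s\nu$ is never a constant vector for $0\le s\le1$. Given a point of $F$, put $\mu_0=e_2$ and $\mu_{p-1}=e_1$. Take the polygonal path through the points $(-1)^i(\mu_i-b)$. This defines a map $\gamma\colon F\to\Omega$, where $\Omega\simeq\Omega S^{d+1}$ is a space of paths in $V\setminus\{0\}$ with fixed endpoints.

We use the classical description of $\Omega S^{d+1}$ [H, §§3.2, 3.C, 4.J]. Its integral Pontryagin ring is polynomial on one generator of degree $d$. For even $d$, its cohomology is a divided power algebra $\Gamma[z]$ with $|z|=d$. For odd $d$, it is $\Lambda[x]\otimes\Gamma[z]$ with $|x|=d$ and $|z|=2d$.

Let $\Sigma'\cong S^d$ consist of the pairs $\mu\perp\nu$ that do not use color $2$. The sequences $e_2,\mu,\nu,e_2$ give a family of paths from $v=e_2-b$ to $-v$, parametrized by $\Sigma'$. Let $b'$ be the barycenter of the face opposite $e_2$. Orthogonal projection onto $v^\perp\subset V$ sends the vertices of such a path to
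$$0,\quad-(\mu-b'),\quad\nu-b',\quad0 .$$
The projected path is nonzero except at its ends, and its midpoint is $(\nu-\mu)/2$.

After radial normalization, we get a map from the suspension of $\Sigma'$ to $S^{d+1}$. It sends the two poles to the two poles, and it maps the complement of the poles to the complement of the poles by a homotopy equivalence. So it has degree $\pm1$. Our family of paths therefore represents a generator of $H_d(\Omega S^{d+1};\mathbb Z)$.

For $t<k$ we have $3t\le p-2$. So the sequences
$$e_2,\ \mu^{1},\ \nu^{1},\ e_2,\ \dots,\ e_2,\ \mu^{t},\ \nu^{t},\ e_2$$
can be completed by a fixed proper coloring ending with $e_1$ at position $p-1$. This gives a map $(\Sigma')^t\to F$. Under $\gamma$ its fundamental class goes, up to sign, to the $t$-th Pontryagin power of the generator.

Together with (3), this shows that $\gamma$ is a homology isomorphism in degrees at most $(k-1)d$. Hence $H^*(F)$ is $H^*(\Omega)$ truncated above that degree. Since $k<p$, the divided powers in this range are unit multiples of ordinary powers. ∎

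### 4.3. The cohomology of $Y_m$

Put
$$(D,r)=\begin{cases}(d,\ k),& d\text{ even},\\ (2d,\ k/2),& d\text{ odd}.\end{cases}$$
Then $D\ge2$ is even and $rD=N$.

**Proposition 4.4.** *There are classes $z\in H^D(Y_m)$ and $y\in H^{D+1}(Y_m)$ such that the products $z^s$ and $yz^s$, for $0\le s<r$, form a basis of $H^*(Y_m)$.*

*Proof.* Over the open cell of $\Sigma_m$ where $\mathrm{supp}\,\mu_1=A$ and $\mathrm{supp}\,\mu_0=B$, the map $\pi$ is a product with fiber $F_{p-2}(A,B)$. Passing to a face of that cell shrinks $A$ or $B$ and enlarges the fiber.

Here $A\cap B=\emptyset$ and $p-2\not\equiv1\pmod3$. By Lemma 4.2, and the same lemma for the reversed path, all these inclusions of fibers are homology isomorphisms. Hence the sheaves $R^j\pi_*\mathbb F_p$ are locally constant. They are constant because $\Sigma_m\cong S^{d+1}$ is simply connected.

The Leray spectral sequence of $\pi$ is multiplicative, and its second page is $H^*(S^{d+1})\otimes H^*(F)$. Let $\sigma$ generate $H^{d+1}(S^{d+1})$. The only possible nonzero differential is the one on page $d+1$. Call it $\partial$.

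Suppose that $d$ is even. Write $\partial z=c\sigma$. Then $0=\partial(z^k)=kc\,\sigma z^{k-1}$, so $c=0$. The spectral sequence collapses, and we take $y=\sigma$.

Suppose that $d$ is odd. The homotopy $\mu_1-((1-s)\mu_2+s\mu_0)$ shows that $\pi\circ T\simeq-\pi$. The antipodal map of $S^{d+1}$ has degree $-1$, so $T^*\pi^*\sigma=-\pi^*\sigma$. Since $T$ has odd order, $\pi^*\sigma=0$. Therefore $\partial x$ is a nonzero multiple of $\sigma$.

Write $\partial z=c\,\sigma x$. Then $0=\partial(z^r)=rc\,\sigma xz^{r-1}$, so $c=0$. The last page has basis $z^s$ and $\sigma xz^s$ for $0\le s<r$. We take $y$ to be the class represented by $\sigma x$. ∎

## 5. Proofs of Theorems C and D

**Proposition 5.1.** *Let $X$ be a nonempty compact free $G$-space whose reduced Čech cohomology vanishes in degrees below $n$, where $n\ge2$. There is no equivariant map $X\to Y_m$ in either of these cases:*

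- *$m=3$;*
- *$m\ge4$, $r\ge2$ and $N\le n$.*

*Proof.* Let $u\in H^2(BG)$ be the Euler class of the standard character. All its powers are nonzero. The Cartan–Leray spectral sequence shows that $H^i(BG)\to H^i(X/G)$ is injective for $i\le n$.

If $X$ maps equivariantly to $Y_3$, then it maps equivariantly to $S^1$ by Lemma 4.1. So $u$ vanishes on $X/G$, a contradiction.

In the second case, suppose that $X$ maps equivariantly to $Y=Y_m$. For a free $G$-space $Z$ put $M_Z=Z\times_GS^1$. This is a circle bundle over $Z/G$ with Euler class $\pm u$. It is also the mapping torus of the generator.

By Lemma 4.1, $u^{N/2+1}=0$ in $H^{N+2}(Y/G)$. By the Gysin sequence, $u^{N/2}$ is the fiber integral of some $\alpha\in H^{N+1}(M_Y)$.

By Proposition 4.4, each $H^i(Y)$ has dimension at most one, so $G$ acts trivially on it. The Wang sequence of the mapping torus becomes
$$0\to H^{i-1}(Y)\to H^i(M_Y)\to H^i(Y)\to0 .$$
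Lift $y$ and $z$ to classes $\tilde y,\tilde z$ on $M_Y$. We have $H^N(Y)=0$, and $H^{N+1}(Y)$ is spanned by $yz^{r-1}$. Hence $\alpha$ is a scalar multiple of $\tilde y\tilde z^{\,r-1}$.

Since $2\le D\le N/2<n$, we have $H^{D-1}(X)=H^D(X)=0$. The Wang sequence for $X$ gives $H^D(M_X)=0$. So $\tilde z$ pulls back to zero on $M_X$. Since $r\ge2$, so does $\alpha$. By naturality of the Gysin sequence, $u^{N/2}=0$ in $H^N(X/G)$. This contradicts $N\le n$. ∎

### Proof of Theorem C

**The case $p\ge11$.** Here $k\ge4$, so $r\ge2$ for every $m\ge4$. Proposition 5.1 rules out $m=3+\lfloor n/k\rfloor$. Theorem B applies with $m=4+\lfloor n/k\rfloor$, because $\mathrm{Fix}(T^q)$ is empty unless $p\mid q$, and in that case $\kappa(q)\ge k$.

**The case $p=5,7$.** Here $k=2$. For $m=3+2\lfloor n/4\rfloor$, either $m=3$, or $d$ is even, $r=2$ and $N\le n$. Proposition 5.1 rules this value out.

Now let $m=4+2\lfloor n/4\rfloor$. Then $r=1$ and $N+1=4\lfloor n/4\rfloor+3\ge n$. Since $X$ maps equivariantly to $E_{N+1}$, it suffices to find an equivariant map $E_{N+1}\to Y_m$.

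Suppose that $m\ge6$. The complex $Y_m$ is $(m-4)$-connected [ČK], hence simply connected. By Proposition 4.4 it has the mod $p$ cohomology of $S^{N+1}$. So its integral homology groups in degrees $1,\dots,N$ are finite of order prime to $p$. By Serre's theorem, so are its homotopy groups in these degrees. The obstruction groups $H^{i+1}(G;\pi_iY_m)$ therefore vanish for $i\le N$. Hence the $(N+1)$-skeleton of $EG$ maps equivariantly to $Y_m$, and so does $E_{N+1}$.

Suppose that $m=4$. Let the generator act on the unit quaternions $S^3$ by $\zeta\mapsto\zeta e^{\mathbf i\omega}$, where $\omega=2\pi/5$ for $p=5$ and $\omega=4\pi/7$ for $p=7$. The map $\zeta\mapsto\zeta\mathbf j\zeta^{-1}\in S^2$ sends each point and its image to points at angular distance $4\pi/5$ or $6\pi/7$, respectively.

The four faces of the regular spherical tetrahedron lie in caps of radius $\arccos(1/3)<2\pi/5$. So their preimages form a $4$-coloring of $S^3$. Finally, $E_3$ maps equivariantly to $S^3$, because $S^3$ is $2$-connected. ∎

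### Proof of Theorem D

Lemma 4.1 gives $\mathrm{gen}(Y_m)\le N+2$. It also gives $\mathrm{gen}(Y_{m})\ge\mathrm{gen}(Y_{m+1})-k$. So it suffices to prove $\mathrm{gen}(Y_m)\ge N+2$ for $m\ge6$. In this range $D\ge4$, and Proposition 4.4 gives
$$H^{N-1}(Y_m)=H^N(Y_m)=0.\tag{4}$$

We use Volovikov's numerical index [V]. For a connected finite free $G$-complex $Z$, consider the spectral sequence $H^*(G;H^*(Z))\Rightarrow H^*(Z/G)$. Let $\iota(Z)$ be the first page on which a differential into the bottom row is nonzero. Such a page exists because $Z/G$ is finite-dimensional.

By definition, $\iota(Z)\ge2$ and $H^{\iota(Z)-1}(Z)\ne0$. In particular $\iota(E_n)=n+1$ for $n\ge1$. By naturality, an equivariant map $Z\to Z'$ implies $\iota(Z)\le\iota(Z')$.

By Theorem B, the generator of $E_{N-1}$ is $m$-colorable. So $E_{N-1}$ maps equivariantly to $Y_m$, and $\iota(Y_m)\ge N$. By (4), $\iota(Y_m)$ is neither $N$ nor $N+1$. Thus $\iota(Y_m)\ge N+2$, and there is no equivariant map $Y_m\to E_N$. Hence $\mathrm{gen}(Y_m)\ge N+2$. ∎

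**Remark 5.2 (three colors do not suffice).** On $\mathbb R^5=\mathbb C^2\times\mathbb R$ let
$$f(v,t)=(\zeta v,\ t+\|v\|-1),$$
where $|\zeta|=1$ and $\zeta$ is not a root of unity. This map has no periodic points, and it preserves $S^3\times\{0\}$.

Suppose it had a $3$-coloring. A partition of unity $\lambda$ as in §4 would give a map $\theta=(\lambda,\lambda\circ f)\colon S^3\to\Sigma_3\cong\mathbb R/\mathbb Z$ with $\theta(f(x))\ne\theta(x)$ for all $x$. Lift it to $\tilde\theta\colon S^3\to\mathbb R$. Then $\tilde\theta\circ f-\tilde\theta$ never vanishes, so it has constant sign. This is impossible, because $\tilde\theta$ attains its maximum and minimum. So $\chi(f)=4$.
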